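\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Doubly Infinite Permutation of the Integers Avoiding\\ Monotone Arithmetic Progressions of Length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every doubly infinite permutation of the integers contains a monotone arithmetic progression of length $3$ (Davis et al.\ 1977), while length $5$ can be avoided (Adenwalla, 2024). We settle the remaining case by constructing a doubly infinite permutation of the integers with no monotone arithmetic progression of length $4$. The same construction works for the rationals. For singly infinite permutations, where the corresponding question stays open, it was shown in (Geneson, 2026) that length $4$ can be avoided on sets of integers with lower density arbitrarily close to $1$. We avoid it on a set of density exactly $1$, which omits only $O(n/(\log n\log\log n))$ of the integers in $[-n,n]$. Finally, we show that for large $n$ more than $(n!)^{0.42}$ permutations of $[1,n]$ avoid monotone arithmetic progressions of length $4$, whereas only exponentially many avoid those of length $3$.
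\end{abstract}

\section{Introduction}

Given a linear ordering of a set of numbers, a \emph{$k$-AP} is a sequence $a,a+d,\ldots,a+(k-1)d$, with $d$ positive or negative, whose terms appear in that order. A \emph{singly infinite permutation} of a set lists each of its elements exactly once as $p_1,p_2,p_3,\ldots$, and a \emph{doubly infinite permutation} does so as $\ldots,p_{-1},p_0,p_1,\ldots$. Thus a doubly infinite permutation of the integers is a bijection from $\Z$ to $\Z$. Davis, Entringer, Graham and Simmons \cite{Davis77} proved that a permutation of the positive integers of either kind must contain a $3$-AP. They avoided $5$-APs with a singly infinite permutation of the positive integers and $4$-APs with a doubly infinite one. Ho \cite{Ho26} recently avoided $4$-APs with a singly infinite one, so both problems are now solved for the positive integers.

For the set of all integers, neither problem had been solved. Geneson \cite{Geneson19} gave a singly infinite permutation of $\Z$ without $6$-APs, and Adenwalla \cite{Adenwalla24} gave permutations of both kinds without $5$-APs. Whether a doubly infinite permutation of $\Z$ can avoid $4$-APs is Question 2 of \cite{Adenwalla24}, where it is traced to \cite{Davis77} and to Erd\H{o}s and Graham \cite{ErdosGraham80}. Our main result, Theorem \ref{main}, is that it can. So the greatest length of monotone progression that occurs in every bijection from $\Z$ to $\Z$ is exactly $3$. We prove the same for doubly infinite permutations of $\Q$. For comparison, K\'arolyi and Komj\'ath \cite{Karolyi17} found a singly infinite permutation of $\Q$ without $6$-APs.

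We do not settle whether a singly infinite permutation of $\Z$ can avoid $4$-APs (see \cite{Bloom,Thompson26}), but we show that one exists after very few integers are discarded. Following \cite{Geneson19,LeSaulnier11}, write $\beta_{\Z}(4)$ for the supremum of $\liminf_{n\to\infty}|S\cap[-n,n]|/2n$ over the sets $S\subseteq\Z$ that have a singly infinite permutation without $4$-APs. Adenwalla \cite{Adenwalla24} proved $\beta_{\Z}(4)\geq\frac23$. Geneson \cite{Geneson26} proved $\beta_{\Z}(4)=1$, and pointed out that his sets do not attain the supremum. Theorem \ref{density} attains it, with a set whose complement is sparser than the primes.

We also consider the number $\theta_k(n)$ of permutations of $[1,n]$ without $k$-APs, which is the subject of Question 5 of \cite{Adenwalla24}. The function $\theta_3(n)$ lies between two exponentials \cite{Davis77,Sharma09}, and the lower bounds for larger $k$ in \cite{Geneson19} are also exponential. A short argument in Theorem \ref{count} shows that $\log\theta_k(n)$ has order $n\log n$ for every $k\geq4$.

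Our constructions use an ordering that compares numbers by their lowest differing binary digit. Orderings of this type avoid $3$-APs; they go back to \cite{Davis77} for finite sets and to Ardal, Brown and Jungi\'c \cite{Ardal11} for $\Z$ and $\Q$. No $4$-AP lies within a block in such an order followed by a block in the opposite order, a principle used in \cite{Adenwalla24,Geneson26,Ho26}. From Ho \cite{Ho26} we take the idea of calling a finite word \emph{safe} if it still avoids $4$-APs when all unused numbers are attached to it in binary order, and of building the permutation from a nested sequence of safe words. Ho's method of extending a safe word relies on the inequality $2b-a\leq 2b$, which fails once $a$ may be negative.

Instead, we make the unused numbers change sides at every step. If they all lie to the left of the current word, we keep finitely many of them there and move the others to the right, in the opposite order. The only progressions that are hard to exclude pass from left to right through a single term $b$ of the word. They would not exist if the numbers we keep were symmetric about $b$, but a finite set cannot be symmetric about every term of the word. So we keep a slightly lopsided interval, for which all failures of symmetry occur near one endpoint $R$. These are repaired by also keeping some numbers near $-2R$, which in turn require some numbers near $4R$, and so on. Because the signs alternate, the repairs do not conflict with each other, and because each repair moves down the binary order, they come to an end. Termination arguments of a similar kind appear in \cite{Karolyi17} and in work of Thompson \cite{Thompson26}, who avoids the $4$-APs that start in a given finite set.

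\section{4-AP Free Doubly Infinite Permutations}\label{sec:main}

Throughout this section, $G$ is either $\Z$ or $\Q$.

\begin{theorem}\label{main}
There is a doubly infinite permutation of $G$ that contains no $4$-AP.
\end{theorem}

The length $4$ cannot be lowered. In a doubly infinite permutation of $G$, the positive integers form a doubly infinite permutation, a singly infinite permutation, or the reverse of a singly infinite permutation. In each case they contain a $3$-AP by \cite{Davis77}.

We begin with the ordering. Let $v(x)$ be the exponent of $2$ in the non-zero rational $x$, and let $v(0)=\infty$. Each rational has a unique $2$-adic expansion $x=\sum_{i\in\Z}\varepsilon_i(x)2^i$ with digits $\varepsilon_i(x)\in\{0,1\}$ that vanish for $i<v(x)$. We use the standard facts that these digits are eventually periodic as $i\to\infty$, and that the lowest position at which the digits of distinct $x$ and $y$ differ is $v(x-y)$.

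Put $\tau_i=1$ if $i$ is a perfect square and $\tau_i=0$ otherwise. Say that $x$ is \emph{low} at position $i$ if $\varepsilon_i(x)=\tau_i$, and \emph{high} there otherwise. As $(\tau_i)$ is not eventually periodic, every rational is high at arbitrarily large positions. For distinct rationals $x$ and $y$, define
$$x\lhd y\quad\Longleftrightarrow\quad x\text{ is low at position }v(x-y).$$
This is a lexicographic order, so it is a linear ordering of $\Q$. We write $\rhd$ for its reverse. The following property of such orderings is well known; see \cite{Ardal11,Hirose25}.

\begin{lemma}\label{zigzag}
Let $x_i=x+id$ for $i\in\Z$, where $x,d\in\Q$ and $d\neq0$. Either $x_i\lhd x_j$ for all even $i$ and odd $j$, or $x_i\rhd x_j$ for all even $i$ and odd $j$. In particular, neither $\lhd$ nor $\rhd$ contains a $3$-AP.
\end{lemma}

\begin{proof}
We have $v(x_i-x_j)=v(d)$ when $i-j$ is odd and $v(x_i-x_j)>v(d)$ when $i-j$ is even. So at position $v(d)$ the terms of even index all have one digit and the terms of odd index all have the other. This position decides every comparison between a term of even index and a term of odd index.
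\end{proof}

The next lemma is what stops the sequence of repairs.

\begin{lemma}\label{chain}
Let $M\subset\Q$ be finite. There is no infinite sequence of rationals $q_0,q_1,q_2,\ldots$ such that, for every $j\geq0$, some $b_j\in M$ satisfies $b_j\lhd q_j$ and $q_{j+1}=3b_j-2q_j$.
\end{lemma}

\begin{proof}
Suppose there is such a sequence. Writing $q_j=b_j+\delta$, we have $q_{j+1}=b_j-2\delta$. Since $b_j\lhd q_j$, Lemma \ref{zigzag} gives $q_{j+1}\lhd q_j$.

Choose $K$ so that $v(b-b')<K$ for all distinct $b,b'\in M$. The $q_j$ have a common denominator, so there are only finitely many possibilities for the string of digits of $q_j$ below position $K$. Each time this string changes it moves down in the lexicographic order, so it is eventually constant. Hence, for all large $j$,
$$v(q_j-b_j)=v\big(3(b_j-q_j)\big)=v(q_{j+1}-q_j)\geq K.$$
For large $j$, then, the four numbers $b_j,q_j,q_{j+1},b_{j+1}$ agree below position $K$, which forces $b_{j+1}=b_j$. Let $b$ be the eventual value of $b_j$. From some point on $q_{j+1}-b=-2(q_j-b)$, so $v(q_j-b)$ takes every sufficiently large value. As $b\lhd q_j$, this makes $b$ low at every sufficiently large position, which is impossible for a rational.
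\end{proof}

We now construct the set of numbers that will be kept at each step.

\begin{lemma}\label{window}
Let $M$ and $T$ be finite subsets of $G$. There is a finite set $W$, with $M\cup T\subseteq W\subseteq G$, that has the following property. If $b\in M$ and $\delta\neq0$ satisfy
$$b+\delta\in W,\qquad b-\delta\notin W\qquad\text{and}\qquad b\lhd b+\delta,$$
then $b-2\delta\in W$ and $b+2\delta\notin W$.
\end{lemma}

\begin{proof}
Let $H=\frac1D\Z$, where $D$ is a common denominator for $M\cup T$ and $D=1$ if $G=\Z$. Choose an integer $m\geq1$ with $M\cup T\subseteq[-m,m]$, and let $R=70m$. Define
\begin{align*}
I&=H\cap[-R+2m,\,R],\\
F_0&=H\cap[R-4m,\,R],\\
F_{j+1}&=\{3b-2q:\ q\in F_j,\ b\in M,\ b\lhd q\}\qquad(j\geq0),
\end{align*}
and let $W=I\cup F_0\cup F_1\cup F_2\cup\cdots$. Then $M\cup T\subseteq W\subseteq H\subseteq G$.

The set $F_0$ is finite, and each element of $F_j$ gives rise to at most $|M|$ elements of $F_{j+1}$. If every $F_j$ were non-empty, K\H{o}nig's lemma would produce a sequence of the kind excluded by Lemma \ref{chain}. So $F_j$ is empty for all large $j$, and $W$ is finite.

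Next we locate the sets $F_j$. We claim that
\begin{equation}\label{location}
|q-(-2)^jR|\leq(7\cdot2^j-3)m<\frac{2^jR}{10}\qquad\text{for all }q\in F_j.
\end{equation}
This holds for $j=0$ by definition. If it holds for $q\in F_j$, then for $b\in M$,
$$|3b-2q-(-2)^{j+1}R|\leq3m+2(7\cdot2^j-3)m=(7\cdot2^{j+1}-3)m,$$
which gives the claim by induction.

Now let $b$ and $\delta$ be as in the statement, and put $q=b+\delta$, so that $b-\delta=2b-q\in H$. We first show that $q\in F_j$ for some $j$. This is clear unless $q\in I$. If $q\in I$, then $2b-q\leq2m+R-2m=R$. Since $2b-q\notin I$, we must have $2b-q<-R+2m$. Therefore $q>R-4m$, and $q\in F_0$.

As $q\in F_j$ and $b\lhd q$, we have $b-2\delta=3b-2q\in F_{j+1}\subseteq W$. This is the first conclusion.

For the second, let $z=b+2\delta=2q-b$. By \eqref{location},
$$|z-2(-2)^jR|\leq2(7\cdot2^j-3)m+m<\frac{2^{j+1}R}{10}.$$
So $z$ has sign $(-1)^j$, and $|z|$ lies between $\frac9{10}2^{j+1}R$ and $\frac{11}{10}2^{j+1}R$. In particular $|z|>R$, so $z\notin I$. The intervals $(\frac9{10}2^iR,\frac{11}{10}2^iR)$ are pairwise disjoint, so \eqref{location} shows that $z\notin F_i$ for $i\neq j+1$. It also shows that the elements of $F_{j+1}$ have sign $(-1)^{j+1}$, so $z\notin F_{j+1}$. Hence $z\notin W$.
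\end{proof}

A \emph{word} is a finite sequence of distinct elements of $G$. If $P$ is a word, we write $G\setminus P$ for the set of elements that do not occur in it, and $\overline P$ for $P$ written backwards. For a partition of $G\setminus P$ into sets $X$ and $Y$, let
$$[X,P,Y]$$
be the linear ordering of $G$ that consists of $X$ in the order $\lhd$, then $P$, then $Y$ in the order $\rhd$. Reversing $[X,P,Y]$ gives $[Y,\overline P,X]$, and an ordering avoids $4$-APs if and only if its reverse does. Call $P$ \emph{left-safe} if $[G\setminus P,P,\varnothing]$ avoids $4$-APs, and \emph{right-safe} if $[\varnothing,P,G\setminus P]$ avoids $4$-APs. Thus $P$ is right-safe exactly when $\overline P$ is left-safe.

\begin{lemma}\label{extend}
Let $T\subset G$ be finite.
\begin{enumerate}
\item[(i)] Every left-safe word can be extended on the left to a right-safe word containing all of $T$.
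\item[(ii)] Every right-safe word can be extended on the right to a left-safe word containing all of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows by reversing the word, applying (i) and reversing again. To prove (i), let $P$ be left-safe and let $M$ be its set of terms. By enlarging $T$, we may assume that it contains $2b-a$ and $3b-2a$ for all $a,b\in M$. Take $W$ from Lemma \ref{window}, and set
$$X=W\setminus M,\qquad Y=G\setminus W.$$
Let $P'$ be the word consisting of the finite set $X$ in the order $\lhd$, followed by $P$. It contains all of $T$, and it is right-safe provided that $[X,P,Y]$ avoids $4$-APs.

Suppose that $a_1,a_2,a_3,a_4$ is a $4$-AP in $[X,P,Y]$. Its terms in $X$ come first, then its terms in $M$, then its terms in $Y$. By Lemma \ref{zigzag}, at most two terms lie in $X$ and at most two lie in $Y$. We distinguish cases by the number of terms in $M$.

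\medskip
\noindent
\textbf{Case 1}: At least two terms lie in $M$. Then two consecutive terms, say $a$ and $b$, lie in $M$. Every other term is one of $3a-2b$, $2a-b$, $2b-a$ and $3b-2a$, and so belongs to $T$. Hence all four terms lie in $W$. But on $W$ the ordering $[X,P,Y]$ agrees with $[G\setminus P,P,\varnothing]$, which has no $4$-AP because $P$ is left-safe. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: No term lies in $M$. Then $a_1,a_2\in X$ and $a_3,a_4\in Y$, so $a_1\lhd a_2$ and $a_3\rhd a_4$. This contradicts Lemma \ref{zigzag}. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 3}: Exactly one term, $b$, lies in $M$. The other three are not all in $X$ or all in $Y$, so $b$ is $a_2$ or $a_3$. Let $\delta=a_1-a_2$. The term just before $b$ is $b+\delta$ and lies in $X$, while the term just after it is $b-\delta$ and lies in $Y$. So $b+\delta\in W$ and $b-\delta\notin W$.

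\medskip

\textbf{Case 3a}: Let $b=a_2$. Then $a_3=b-\delta$ and $a_4=b-2\delta$ appear in this order in $Y$, so $b-2\delta\lhd b-\delta$. By Lemma \ref{zigzag}, $b\lhd b+\delta$. Lemma \ref{window} now gives $b-2\delta\in W$, contradicting $a_4\in Y$. \hfill$\diamond$

\medskip

\textbf{Case 3b}: Let $b=a_3$. Then $a_1=b+2\delta$ and $a_2=b+\delta$ appear in this order in $X$, so $b+2\delta\lhd b+\delta$. By Lemma \ref{zigzag}, $b\lhd b+\delta$. Lemma \ref{window} now gives $b+2\delta\notin W$, contradicting $a_1\in X$. \hfill$\diamond$

\medskip
\noindent
Every case is impossible, so $P'$ is right-safe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a list $g_1,g_2,g_3,\ldots$ of the elements of $G$. Let $P_0$ be the empty word, which is left-safe by Lemma \ref{zigzag}. Given $P_n$, let $g$ be the first element of the list that does not occur in $P_n$. Obtain $P_{n+1}$ from Lemma \ref{extend} with $T=\{g\}$, using part (i) when $n$ is even and part (ii) when $n$ is odd. The words $P_n$ are alternately left-safe and right-safe, so this is always possible.

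Each step adds a non-empty finite block $X_{n+1}$, alternately on the left and on the right, and $P_n$ contains $g_1,\ldots,g_n$. Therefore
$$\ldots,X_5,X_3,X_1,X_2,X_4,X_6,\ldots$$
is a doubly infinite permutation of $G$. Any $4$-AP in it would lie in some $P_n$, and a word that is left-safe or right-safe contains no $4$-AP.
\end{proof}

\section{Density Bounds}

We turn to singly infinite permutations. Building on \cite{Adenwalla24}, Geneson \cite{Geneson26} fixes a power of two, $m$, and at each scale discards integers of one sign from one residue class modulo $m$. We follow the same plan, but let the modulus grow with the scale. It may grow at any rate for which the sum of its reciprocals diverges.

\begin{theorem}\label{density}
Let $m_0\leq m_1\leq m_2\leq\cdots$ be powers of $2$ with $\sum_t1/m_t=\infty$. There is a set $S$ of non-zero integers that has a singly infinite permutation without $4$-APs and such that, for each $t\geq0$, the integers $x\notin S$ with $3^t\leq|x|<3^{t+1}$ all have the same sign and the same residue modulo $m_t$. In particular, $S$ can be chosen so that it omits only $O\big(n/(\log n\log\log n)\big)$ of the integers in $[-n,n]$.
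\end{theorem}

\begin{proof}
For an integer $x$, let $\psi(x)$ be the sum of $2^{-i-1}$ over the positions $i\geq0$ at which $x$ is high. The digits of $x$ are eventually constant and $(\tau_i)$ is not eventually periodic, so $\psi(x)$ is an irrational number in $(0,1)$. We have $x\lhd y$ if and only if $\psi(x)<\psi(y)$. Also, if $m$ is a power of $2$ and $r\in\{0,\ldots,m-1\}$, then the integers $x$ with $\frac rm<\psi(x)<\frac{r+1}m$ form one residue class modulo $m$.

Let $s_0=0$ and $s_{t+1}=s_t+1/m_t$. Then $s_t\to\infty$, and $s_t$ is an integer multiple of $1/m_t$. For a non-zero integer $x$, let $t(x)=\lfloor\log_3|x|\rfloor$ and
$$\phi(x)=\begin{cases}1-\psi(x)&\text{if }x>0,\\ 1+\psi(x)&\text{if }x<0,\end{cases}$$
and let $\lambda(x)$ be the least element of $\phi(x)+2\Z$ that exceeds $s_{t(x)}$. This is a positive irrational number. Define
$$S=\{x\neq0:\ \lambda(x)>s_{t(x)+1}\}.$$
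An integer $x$ with $t(x)=t$ is omitted exactly when $\phi(x)$ lies in $(s_t,s_{t+1})$ modulo $2$. Modulo $2$, this interval is $(\frac r{m_t},\frac{r+1}{m_t})$ for some integer $r$ with $0\leq r<2m_t$. So the condition fixes the sign of $x$ and its residue modulo $m_t$, as required.

For $i\geq0$, let $B_i=\{x\in S:\ i<\lambda(x)<i+1\}$. Each block $B_i$ is finite, since its elements satisfy $s_{t(x)}<i+1$. Its elements are positive when $i$ is even and negative when $i$ is odd. Write $\prec_+$ for $\lhd$ and $\prec_-$ for $\rhd$, and arrange each block of sign $\sigma$ in the order $\prec_\sigma$. We show that the permutation
$$B_0,B_1,B_2,B_3,\ldots$$
of $S$ avoids $4$-APs. We use the following observation.
\begin{quote}
$(*)$\quad If $x,y\in S$ both have sign $\sigma$, with $y\prec_\sigma x$ and $s_{t(y)}<\lambda(x)$, then $y$ appears before $x$.
\end{quote}
To see this, let $x\in B_i$. The relation $y\prec_\sigma x$ means that $\phi(y)>\phi(x)$, and these two numbers have the same integer part. So $\mu=\lambda(x)+\phi(y)-\phi(x)$ is an element of $\phi(y)+2\Z$ with $s_{t(y)}<\lambda(x)<\mu<i+1$. It follows that $\lambda(y)\leq\mu<i+1$. Hence either $y$ is in an earlier block than $x$, or it is in $B_i$ and precedes $x$ there.

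Suppose the permutation contains a $4$-AP with common difference $d$, and let $\sigma$ be the sign of $d$. By Lemma \ref{zigzag}, one of its two middle terms comes after both of its neighbours in the order $\prec_\sigma$. Call this term $b$, and let $a=b-d$ and $c=b+d$. Then $a,b,c$ appear in the permutation in this order, and $a\prec_\sigma b$ and $c\prec_\sigma b$.

\medskip
\noindent
\textbf{Case 1}: Let $b$ have sign $-\sigma$. Then $a$ also has sign $-\sigma$, and $|a|>|b|$. So $s_{t(b)}\leq s_{t(a)}<\lambda(a)$. As $b\prec_{-\sigma}a$, it follows from $(*)$ that $b$ appears before $a$, a contradiction. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: Let $b$ have sign $\sigma$. Then $c$ also has sign $\sigma$, and $|c|\leq2|b|+|a|$. If $|a|\leq|b|$, then $t(c)\leq t(b)+1$, so $s_{t(c)}\leq s_{t(b)+1}<\lambda(b)$. If $|a|>|b|$, then $a$ has sign $-\sigma$ and so lies in an earlier block than $b$. Now $t(c)\leq t(a)+1$, so $s_{t(c)}\leq s_{t(a)+1}<\lambda(a)<\lambda(b)$. Either way, $(*)$ shows that $c$ appears before $b$, a contradiction. \hfill$\diamond$

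\medskip
\noindent
So the permutation avoids $4$-APs. For the last statement, let $m_t$ be the largest power of $2$ not exceeding $(t+2)\log_2(t+2)$, so that $\sum_t1/m_t$ diverges. The number of integers in $[-n,n]$ that are not in $S$ is at most
$$1+\sum_{0\leq t\leq\log_3n}\left(\frac{2\cdot3^t}{m_t}+1\right).$$
The terms with $t\leq\frac12\log_3n$ contribute $O(\sqrt n)$. In the others $m_t$ has order $\log n\log\log n$, so they contribute $O\big(n/(\log n\log\log n)\big)$.
\end{proof}

\section{Counting Permutations of \texorpdfstring{$[1,n]$}{[1,n]}}

The lower bound for $\theta_k(n)$ in \cite{Geneson19} comes from permuting each residue class modulo $k-1$ and then concatenating the classes. For a prime modulus it is enough to put one class first, and the others may then be mixed freely. A \emph{shuffle} of disjoint words is a word on the union of their terms that contains each of them as a subsequence.

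\begin{theorem}\label{count}
Let $p$ be an odd prime and let $k>p$. Then, as $n\to\infty$,
$$\theta_k(n)\geq(n!)^{\gamma_p-o(1)},\qquad\text{where}\quad\gamma_p=\frac{p-1}{p}\cdot\frac{\log(p-1)}{\log p}.$$
In particular, $\theta_k(n)>(n!)^{0.42}$ for all $k\geq4$ and all large $n$.
\end{theorem}

\begin{proof}
It is enough to treat $k=p+1$. Let $L=\lfloor\log_pn\rfloor$. By a \emph{class of level $j$} we mean the set of integers in $[1,n]$ with a given residue modulo $p^j$. Arrange each class of level $L$ in the order $\lhd$. Then, for $j=L-1,L-2,\ldots,0$ in turn, arrange each class $A$ of level $j$ as follows. It is the union of $p$ classes $A_0,\ldots,A_{p-1}$ of level $j+1$, which have already been arranged. Write down $A_0$, and follow it by any shuffle of $A_1,\ldots,A_{p-1}$.

We check by downward induction on $j$ that $A$ contains no $(p+1)$-AP $a_1,\ldots,a_{p+1}$. If the common difference is divisible by $p^{j+1}$, then the progression lies in a single $A_r$, which is excluded by induction. Otherwise, as $p$ is prime, any $p$ consecutive terms lie in $p$ different classes $A_r$. So there is an $i\geq2$ with $a_i\in A_0$ and $a_{i-1}\notin A_0$. Then $a_i$ appears before $a_{i-1}$, a contradiction.

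Each shuffle can be read off from the final permutation of $[1,n]$, so different choices give different permutations. For $j<L$, a class of level $j+1$ has at least $u_j=\lfloor n/p^{j+1}\rfloor\geq1$ elements. So for each of the $p^j$ classes of level $j$, the number of available shuffles is at least
$$\frac{((p-1)u_j)!}{(u_j!)^{p-1}}\geq\frac{(p-1)^{(p-1)u_j}}{(pu_j)^{p-1}}.$$
Here the left side is the largest of at most $(pu_j)^{p-1}$ multinomial coefficients whose sum is $(p-1)^{(p-1)u_j}$. Since $p^ju_j\geq n/p-p^j$ and $pu_j<p^{L+1-j}$, we obtain
\begin{align*}
\log\theta_{p+1}(n)&\geq(p-1)\sum_{j=0}^{L-1}\left(\Big(\frac np-p^j\Big)\log(p-1)-p^j(L+1-j)\log p\right)\\
&=\gamma_p\,n\log n-O_p(n).
\end{align*}
The result follows because $\log n!=n\log n-O(n)$ and $\gamma_3=0.4206\ldots$.
\end{proof}

\section{Open Questions}

\begin{question}[\cite{Adenwalla24,Bloom,Davis77,ErdosGraham80}]
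Is there a singly infinite permutation of $\Z$ without $4$-APs?
\end{question}

Of the four problems given by singly or doubly infinite permutations of the positive integers or of all integers, this is the only one left. The proof of Theorem \ref{main} does not reach it, because Lemma \ref{extend} has to add terms at the two ends alternately. The following weaker question asks how far Theorem \ref{density} can be pushed.

\begin{question}
Is there a set $S\subseteq\Z$ that has a singly infinite permutation without $4$-APs and for which the sum of $1/|x|$ over the non-zero integers $x\notin S$ converges?
\end{question}

In our construction the divergence of $\sum_t1/m_t$ is what makes the blocks finite, so a different idea would be needed.

\begin{question}
Is there a doubly infinite permutation of $\Z^2$ without $4$-APs?
\end{question}

Lemma \ref{window} depends on confining every failure of symmetry to one end of an interval, far from its mirror image. This has no direct analogue in the plane.

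\begin{question}
Is there a constant $c<1$ such that $\theta_4(n)\leq(n!)^c$ for all large $n$?
\end{question}

By Theorem \ref{count}, such a constant must be at least $\frac23\log_32$. As $\gamma_p\to1$, no single constant below $1$ can serve for every $\theta_k$.

\begin{thebibliography}{99}

\bibitem{Adenwalla24}
S.~Adenwalla.
Avoiding monotone arithmetic progressions in permutations of integers.
\emph{Discrete Mathematics}, 347(11):114183, 2024. arXiv:2211.04451.

\bibitem{Ardal11}
H.~Ardal, T.~Brown and V.~Jungi\'c.
Chaotic orderings of the rationals and reals.
\emph{American Mathematical Monthly}, 118(10):921--925, 2011.

\bibitem{Bloom}
T.~F. Bloom.
Erd\H{o}s Problem \#195.
\url{https://www.erdosproblems.com/195}.

\bibitem{Davis77}
J.~A. Davis, R.~C. Entringer, R.~L. Graham and G.~J. Simmons.
On permutations containing no long arithmetic progressions.
\emph{Acta Arithmetica}, 34(1):81--90, 1977.

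\bibitem{ErdosGraham80}
P.~Erd\H{o}s and R.~L. Graham.
\emph{Old and New Problems and Results in Combinatorial Number Theory}.
Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{Geneson19}
J.~Geneson.
Forbidden arithmetic progressions in permutations of subsets of the integers.
\emph{Discrete Mathematics}, 342(5):1489--1491, 2019.

\bibitem{Geneson26}
J.~Geneson.
Density bounds for permutations avoiding monotone arithmetic progressions.
arXiv:2608.12604, 2026.

\bibitem{Hirose25}
M.~Hirose and S.~Saito.
Characterization of order structures avoiding three-term arithmetic progressions.
\emph{Order}, 42:231--239, 2025.

\bibitem{Ho26}
B.~S. Ho.
A 4AP-free permutation of the positive integers.
arXiv:2609.12780, 2026.

\bibitem{Karolyi17}
G.~K\'arolyi and P.~Komj\'ath.
Well ordering groups with no monotone arithmetic progressions.
\emph{Order}, 34:299--306, 2017.

\bibitem{LeSaulnier11}
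T.~D. LeSaulnier and S.~Vijay.
On permutations avoiding arithmetic progressions.
\emph{Discrete Mathematics}, 311:205--207, 2011.

\bibitem{Sharma09}
A.~Sharma.
Enumerating permutations that avoid three term arithmetic progressions.
\emph{Electronic Journal of Combinatorics}, 16:\#R63, 2009.

\bibitem{Thompson26}
W.~Thompson.
Avoiding four-term progressions from finitely many starts.
arXiv:2609.13350, 2026.

\end{thebibliography}

\end{document}
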